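\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Hh}{{\mathsf{H}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\cond}{\,\vert\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Secrecy Capacity of MIMO Broadcast Channels with Delayed CSIT to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
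We study the two-user Gaussian multiple-input multiple-output (MIMO) broadcast channel with confidential messages, where the transmitter has delayed channel state information (CSIT) and possibly some side information on the current channel. Yang, Kobayashi, Piantanida and Shamai found the secrecy degrees of freedom (SDoF) region when all receive antennas have independent and identically distributed channels. We determine the secrecy capacity region to within a constant number of bits, and without this symmetry. A region given by log-determinants is achievable to within $8$ bits per receive antenna for every fading law. If the stacked channel matrix has full column rank and log-integrable singular values, the same region is an outer bound up to a gap that does not depend on the power. For fading with finite variance and finite differential entropy, we obtain an explicit polygon to within a constant gap, for all antenna numbers and all qualities of the current channel estimates. Finally, we show that no Gaussian characterization of this form holds for all fading laws: lattice artificial noise can achieve a strictly larger SDoF.
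\end{abstract}

\section{Introduction}

A transmitter with $m$ antennas has one message for each of two receivers $\A$ and $\B$, which have $n_\A$ and $n_\B$ antennas. Neither receiver may learn anything about the message of the other. This MIMO broadcast channel with confidential messages (MIMO-BCC) is described by
\begin{subequations}
\begin{align}
y_t&=H_tx_t+e_{\A,t},\\
z_t&=G_tx_t+e_{\B,t},\qquad t=1,\dots,n,
\end{align}
\end{subequations}
where $H_t\in\CC^{n_\A\times m}$ and $G_t\in\CC^{n_\B\times m}$, the noises are independent standard complex Gaussian vectors, and $\sum_t\|x_t\|^2\le nP$. We write $N=n_\A+n_\B$ and call $S_t=\left[\begin{smallmatrix}H_t\\G_t\end{smallmatrix}\right]$ the state. The transmitter learns $S_t$ only after slot $t$.

Maddah-Ali and Tse~\cite{MAT} discovered that such delayed CSIT increases the degrees of freedom of a broadcast channel. Yang, Kobayashi, Piantanida and Shamai~\cite{YKPS} showed that it also provides secrecy, and their main theorem gives the SDoF region of the MIMO-BCC. That theorem locates the secrecy capacity only up to $o(\log P)$ bits, and it allows a leakage rate of the same order. Its converse assumes that the rows of $S_t$ are independent and identically distributed (i.i.d.), which excludes correlated receive antennas and users with different statistics. The finite-power regime is the first open problem listed in~\cite{YKPS}.

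Later work found the SDoF of several variants. Lashgari and Avestimehr~\cite{LA} solved the wiretap channel without feedback from the eavesdropper, Yang and Kobayashi~\cite{YK} treated $K$ single-antenna receivers, and Mukherjee, Tandon and Ulukus~\cite{MTU} treated two single-antenna receivers with alternating CSIT. The secrecy capacity with state feedback is known for two-user erasure channels~\cite{CPFD}, and inner bounds are known for wiretap channels with generalized feedback~\cite{BPS}. More is known without secrecy. Imperfect current CSIT is combined with delayed CSIT in~\cite{YKGY,GJ,YYGK}, and~\cite{GJ} also removes the symmetry for single-antenna receivers. Vahid, Maddah-Ali and Avestimehr~\cite{VMA} obtained a constant gap for single-antenna receivers in Rayleigh fading. We know of no constant-gap result for the MIMO-BCC with delayed CSIT.

In this paper, we give such a result for general fading and general side information on the current state. The answer is a single region defined by four nested covariance matrices. We evaluate it for current estimates of any quality and all antenna numbers, and the resulting polygon contains that of~\cite{YKPS} as a special case. We then disprove the natural guess that the same region is accurate for every fading law.

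The proofs rest on two new steps. The first is a description of the overheard signals that is quantized at the resolution of the artificial noise, so that it helps both receivers while revealing only a bounded number of bits per slot. The second is an extremal entropy inequality for three auxiliary variables that need not form a chain. The other ingredients are borrowed. Keys made from artificial noise come from~\cite{YKPS,YK}, block-Markov transmission of quantized interference from~\cite{YYGK}, dithering from~\cite{ZF,VMA}, joint source--channel decoding from~\cite{Tuncel}, and the economical use and recycling of keys from~\cite{CPFD,BBB}. The extremal inequality is proved by the Gaussian interpolation method of~\cite{LV,BCCT,WC}, and the counterexample adapts the noise alignment of Khisti~\cite{Khisti}.

Section~\ref{sec:prelim} contains the definitions and lemmas, and Section~\ref{sec:main} states the three theorems. They are proved in Sections~\ref{sec:general}--\ref{sec:lattice}. Section~\ref{sec:concl} lists what remains open.

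\section{Notations, Definitions, and Assumptions}\label{sec:prelim}

\subsection{Notations}
Logarithms are in base $2$, $(x)^+=\max\{x,0\}$, $\preceq$ is the positive semidefinite order, and $\|\cdot\|$ is the Euclidean or operator norm. The letter $e$ denotes an independent standard complex Gaussian vector. For fixed or random matrices $F$ and $Q\succeq0$, we put
\[
C_F(Q)=\E\log\det(I+FQF^\Hh).
\]
For sets of rate pairs, $\mathcal R\subseteq_\delta\mathcal R'$ means that $((R_\A-\delta)^+,(R_\B-\delta)^+)\in\mathcal R'$ for every $(R_\A,R_\B)\in\mathcal R$. The \emph{mirror} of a statement is obtained by exchanging the two receivers.

\subsection{Assumptions and Definitions}

\begin{assumption}[delayed and current CSIT]
At time $t$, the transmitter knows $S^{t-1}$ and side information $\Theta^t$. The process $(\Theta_t,S_t)$ is stationary and ergodic, and it is independent of the messages, the noises and the randomness of the encoder. Moreover, $\E\log(1+\|S\|)<\infty$, and $(\Theta^{t-1},S^{t-1})\leftrightarrow\Theta_t\leftrightarrow S_t$ is a Markov chain. The receivers know $\Sc=(\Theta^n,S^n)$ when they decode.
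\end{assumption}

The model of~\cite{YKPS} has i.i.d.\ states and constant $\Theta_t$. Markov fading corresponds to $\Theta_t=S_{t-1}$. The matrices $H_t$ and $G_t$ may be dependent, and the law may vary with $P$.

\begin{definition}[secrecy capacity region]
A code maps independent uniform messages $W_\A,W_\B$ of rates $R_\A,R_\B$, private randomness and $(\Theta^t,S^{t-1})$ to $x_t$. The region $\Cc$ is the closure of the set of rate pairs for which there are codes whose error probabilities and leakage rates
\[
\tfrac1nI(W_\A;z^n,\Sc),\qquad \tfrac1nI(W_\B;y^n,\Sc)
\]
tend to zero as $n\to\infty$.
\end{definition}

\begin{definition}[Gaussian region]
Let $T$ be an independent time-sharing variable, uniform on $[0,1]$. A \emph{policy} consists of four $m\times m$ matrices that are functions of $(\Theta,T)$ and satisfy
\[
0\preceq Q_0\preceq Q_\A,\qquad Q_0\preceq Q_\B,\qquad Q_\A+Q_\B-Q_0\preceq Q,\qquad \E\tr Q\le P.
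\]
The region $\Gc$ is the closure of the set of non-negative pairs such that, for some policy,
\begin{subequations}\label{eq:G}
\begin{align}
R_\A&\le\min\{C_S(Q_\A)-C_S(Q_0),\ C_H(Q)-C_H(Q_\B)\},\label{eq:GA}\\
R_\B&\le\min\{C_S(Q_\B)-C_S(Q_0),\ C_G(Q)-C_G(Q_\A)\},\label{eq:GB}\\
C_S(Q_0)&\ge\max\{C_G(Q_\A),\ C_H(Q_\B)\}.\label{eq:GK}
\end{align}
\end{subequations}
\end{definition}

\begin{definition}[spread]
Consider all factorizations $S=\tilde SB$ in which $B\in\CC^{r\times m}$ is a function of $\Theta$ and has rank $r$. The \emph{spread} $\kappa\in[0,\infty]$ is the infimum, over these factorizations, of
\begin{equation}\label{eq:kappa}
\E\sum_{i=1}^r\bigl|\log\lambda_i(\tilde S^\Hh\tilde S)\bigr|,
\end{equation}
where $\lambda_i$ denotes the $i$th eigenvalue.
\end{definition}

Taking $B=I$ shows that $\kappa<\infty$ whenever $\E\log\det(S^\Hh S)>-\infty$.

\subsection{Preliminaries}
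Let $x\in\CC^r$ have finite second moment, and let $F$ have $r$ columns and be independent of $(x,U)$. We write $I_F(U)=I(x;Fx+e\cond U,F)$. The first lemma is proved in the Appendix.

\begin{lemma}[extremal inequality]\label{lem:ext}
Let $U_\A$ and $U_\B$ be functions of $U_0$. Let $F_\A,F_\B$ be random matrices of norm at most $1$, independent of $(x,U_0)$. For $w_1,\dots,w_5\ge0$ and $\Omega_\A,\Omega_\B\succ0$,
\begin{align*}
&w_1I_I(U_\A)+w_2I_I(U_\B)+w_3I_I(U_0)-w_4I_{F_\A}(U_\A)-w_5I_{F_\B}(U_\B)-\E\,x^\Hh(\Omega_\A+\Omega_\B)x\\
&\quad\le\max\bigl\{w_1C_I(Q_\A)+w_2C_I(Q_\B)+w_3C_I(Q_0)\\
&\hspace{6em}-w_4C_{F_\A}(Q_\A)-w_5C_{F_\B}(Q_\B)-\tr(\Omega_\A Q_\A+\Omega_\B Q_\B)\bigr\},
\end{align*}
where the maximum is over fixed matrices with $0\preceq Q_0\preceq Q_\A$ and $Q_0\preceq Q_\B$.
\end{lemma}

\begin{lemma}[comparison of channels]\label{lem:comp}
For a fixed $F$, let $k_\pm(F)=\sum_{i=1}^r(\pm\log\lambda_i(F^\Hh F))^+$. Let $F^\circ$ be $F$ with all singular values above $1$ replaced by $1$. Then
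\begin{align*}
I_F(U)&\le I_I(U)+k_+(F),& C_I(Q)&\le C_F(Q)+k_-(F),\\
I_F(U)&\ge I_{F^\circ}(U),& C_{F^\circ}(Q)&\ge C_F(Q)-k_+(F).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Scalar functions are applied to Hermitian matrices through their eigenvalues. Let $D=(F^\Hh F-I)^+$. Since $F^\Hh F\preceq I+D$, the output $Fx+e$ is a degraded version of $(x+e_1,D^{1/2}x+e_2)$. Given the first component, the second one carries at most $h(e_2-D^{1/2}e_1)-h(e_2)=k_+(F)$ bits. Next, with $\Gamma=\min\{1,F^\Hh F\}$, we have $\det(I+QF^\Hh F)\ge\det(I+Q\Gamma)\ge\det\Gamma\det(I+Q)$. Finally, $F^\circ=L^{-1/2}F$ with $L=\max\{1,FF^\Hh\}$. Thus $F^\circ$ gives a degraded output, and $C_{F^\circ}(Q)=\log\det(L+FQF^\Hh)-\log\det L\ge C_F(Q)-k_+(F)$.
\end{IEEEproof}

\begin{lemma}[approximate feasibility]\label{lem:repair}
Suppose that, for some policy, a non-negative pair violates \eqref{eq:GA} and \eqref{eq:GB} by at most $\delta_1$, and that \eqref{eq:GK} is violated by at most $\delta_2$. Then $\{(R_\A,R_\B)\}\subseteq_{\delta_1+2\delta_2}\Gc$.
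\end{lemma}
\begin{IEEEproof}
Add $D=s(Q_\A-Q_0)$ to both $Q_0$ and $Q_\B$, where $s\in[0,1]$. The result is a policy. Since $C_S(Q_\A)\ge C_G(Q_\A)$, there is a smallest $s$ with $C_S(Q_0+D)\ge C_G(Q_\A)$. For this $s$,
\[
C_H(Q_\B+D)-C_H(Q_\B)\le C_S(Q_0+D)-C_S(Q_0)\le\delta_2 .
\]
Indeed, both differences are mutual informations for a Gaussian input of covariance $D$, and the first belongs to a channel with fewer outputs and more noise. Hence $C_H(Q_\B)-C_S(Q_0)$ has not increased, and each rate bound has dropped by at most $\delta_2$. After the mirror operation, \eqref{eq:GK} holds. The rate bounds of a policy are non-negative, so the claim follows.
\end{IEEEproof}

\begin{lemma}[polynomials of a random vector]\label{lem:poly}
Let $\Delta\in\CC^k$ satisfy $\E\|\Delta\|^2\le K$ and $h(\Delta\cond V)\ge-K$. Let $f$ be a nonzero polynomial of degree at most $p$ whose coefficients are functions of $V$, and let $\|f\|$ be their largest modulus. Then $\E\bigl(\log(\|f\|/|f(\Delta)|)\bigr)^+$ is bounded in terms of $k$, $p$ and $K$.
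\end{lemma}
\begin{IEEEproof}
For a standard Gaussian argument, $\Pr\{|f|\le\epsilon\|f\|\}=O(\epsilon^{1/p})$ by the Carbery--Wright inequality~\cite{CW} and the equivalence of norms on polynomials. So $(\|f\|/|f|)^{1/(2p)}$ has bounded Gaussian mean. The hypotheses bound the conditional relative entropy of $\Delta$ from the standard Gaussian law $\mu_0$. Now apply $\E_\mu\phi\le D(\mu\|\mu_0)+\log\E_{\mu_0}2^\phi$ conditionally on $V$.
\end{IEEEproof}

We also use two standard tools.

\emph{Dithered quantization}~\cite{ZF}. For $v\in\CC^k$, draw an independent dither $d$ uniformly from the centered cubic cell of the lattice $\sqrt6(\mathbb Z+\mathrm i\mathbb Z)^k$. Let $\langle v\rangle$ be the lattice point nearest to $v+d$, minus $d$. Then $\langle v\rangle=v+q$, where $q$ is uniform on the cell, has covariance $I$, and is independent of all variables generated before. The dither is a function of $\langle v\rangle$, and given the dither, $\langle v\rangle$ is discrete. Discrete entropies are always conditioned on the dither. If $d$ is independent of $(v,V)$, then
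\begin{equation}\label{eq:dither}
H(\langle v\rangle\cond V)=I(v;\langle v\rangle\cond V)=h(v+q\cond V)-k\log6 .
\end{equation}

\emph{Leftover hashing}~\cite{HILL}. Let $X$ be discrete with $\Pr\{p(X\cond V)>2^{-k}\}\le\delta$, and let $\varphi$ be an independent uniformly random map to strings of $k'$ bits. Then $(\varphi(X),\varphi,V)$ is within total variation $\delta+2^{(k'-k)/2}$ of $(X',\varphi,V)$, where $X'$ is uniform and independent of $(\varphi,V)$.

\section{Main Results}\label{sec:main}

\subsection{General fading}

\begin{theorem}[secrecy capacity region to within a constant gap]\label{thm:main}
For all antenna numbers, every $P>0$ and every law of $(\Theta,S)$,
\[
\Gc\subseteq_{8N}\Cc .
\]
If $\kappa<\infty$, then also
\[
\Cc\subseteq_{5(N+\kappa)}\Gc .
\]
The inner bound holds with strong secrecy: the joint law of $W_\A$ and $(W_\B,z^n,\Sc)$ approaches the product of its marginals in total variation, and so does its mirror.
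\end{theorem}

Consider a fixed law with $m\le N$ and $\E\log\det(S^\Hh S)>-\infty$. The two bounds then differ by at most $13N+5\kappa$ bits per user at every power. Neither symmetry, independence nor a density is needed. The constants have not been optimized.

We explain the scheme informally, ignoring thermal noise. The input is a sum $x_{\rm c}+x_\A+x_\B+x_0$ of a common codeword, two encrypted codewords and artificial noise. The covariances of $x_0$, $x_\A+x_0$, $x_\B+x_0$ and the whole input are $Q_0$, $Q_\A$, $Q_\B$ and $Q$. Once the state is known, the transmitter forms
\begin{equation}\label{eq:omega}
\omega=\begin{bmatrix}-H(x_\B+x_0/2)\\ G(x_\A+x_0/2)\end{bmatrix}
=\begin{bmatrix}-Hx_\B\\ G(x_\A+x_0)\end{bmatrix}-\frac{Sx_0}2
=\begin{bmatrix}-H(x_\B+x_0)\\ Gx_\A\end{bmatrix}+\frac{Sx_0}2 .
\end{equation}
The last two expressions show that each receiver, given $x_{\rm c}$ and its own codeword, already knows $\omega$ up to an error of the size of $Sx_0$. The next common codeword describes $\omega$ at exactly this resolution, so it reveals almost nothing. Yet receiver $\A$ can add its own output to the upper block of $\omega$ and obtain $Sx_\A$ at the same resolution, as if it owned all $N$ antennas. Condition \eqref{eq:GK} says that the artificial noise creates secret randomness as fast as the other receiver uses it up.

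\subsection{Current channel estimates of any quality}

Let $r=\min\{m,N\}$ and $\alpha_\A,\alpha_\B\in[0,1]$. For $m>\max\{n_\A,n_\B\}$, let $\Dc(\alpha_\A,\alpha_\B)$ be the set of non-negative pairs that satisfy
\begin{subequations}\label{eq:D}
\begin{align}
d_\A&\le r-n_\B,\label{eq:D1}\\
\frac{d_\A}{r-n_\B}+\frac{d_\B}{n_\B}&\le1+\alpha_\B,\label{eq:D2}\\
\Bigl(\frac1{n_\A}+\frac{n_\B}{r(r-n_\B)}\Bigr)d_\A+\frac{d_\B}r&\le1+\frac{(r-n_\A)\alpha_\A+n_\B\alpha_\B}r,\label{eq:D3}
\end{align}
\end{subequations}
and the three mirror inequalities. For $m\le\max\{n_\A,n_\B\}$, define it by $d_\A\le(m-n_\B)^+$ and $d_\B\le(m-n_\A)^+$.

\begin{theorem}[all antenna numbers]\label{thm:mixed}
Let $P\ge2$, let $\Theta=\hat S$ be an estimate of the current state, and let
\[
S=\hat S+\Sigma\Delta,\qquad \Sigma=\diag(P^{-\alpha_\A/2}I_{n_\A},\,P^{-\alpha_\B/2}I_{n_\B}).
\]
Assume that $\E(\|\hat S\|^2+\|\Delta\|^2)\le K$ and $h(\hat S,\Delta)\ge-K$. Then there is a $\delta$, depending only on $m,n_\A,n_\B$ and $K$, such that
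\[
\Cc\subseteq_\delta(\log P)\,\Dc(\alpha_\A,\alpha_\B)\subseteq_\delta\Cc .
\]
\end{theorem}

For $\alpha_\A=\alpha_\B=0$, inequality \eqref{eq:D3} and its mirror define the region of \cite[Theorem~3]{YKPS}, and the other inequalities hold at its vertices. We therefore obtain the following.

\begin{cor}\label{cor:delayed}
Let the states be i.i.d.\ over time, with finite variance and finite differential entropy, and let the CSIT be delayed only. Then $\Cc$ is within $O(1)$ bits of $\log P$ times the SDoF region of~\cite{YKPS}, for all $m,n_\A,n_\B$.
\end{cor}

As an example, for $m\ge2$ and $n_\A=n_\B=1$, the region \eqref{eq:D} reads
\[
\max\{d_\A,d_\B\}\le1,\qquad d_\A+d_\B\le1+\min\{\alpha_\A,\alpha_\B\},\qquad
\max\{3d_\A+d_\B,\,d_\A+3d_\B\}\le2+\alpha_\A+\alpha_\B .
\]
The wiretap SDoF is $\min\{1,(2+\alpha_\A+\alpha_\B)/3\}$. It equals the perfect-CSIT value as soon as $\alpha_\A+\alpha_\B\ge1$. For $(\alpha_\A,\alpha_\B)=(1,0)$, the region is $d_\A+d_\B\le1$, in agreement with~\cite{MTU}.

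\begin{remark}
The converse below loses only $O(\epsilon)$ bits if the leakage rates are $\epsilon$. The SDoF regions are thus unchanged under the weaker secrecy condition of~\cite{YKPS}.
\end{remark}

\subsection{Limits of the Gaussian region}

One would like to remove $\kappa$ from Theorem~\ref{thm:main}, so that $\Gc$ is accurate for every law. This is impossible.

\begin{theorem}[the spread cannot be removed]\label{thm:lattice}
Let $m=4$, $n_\A=n_\B=1$, with i.i.d.\ states and delayed CSIT only. Let $H$ be uniform on $\{(1,j,j^2,j^3):1\le j\le10\}$, and let $G$ be an independent standard Gaussian row. Then
\begin{equation}\label{eq:counter}
\max_{\Cc}R_\A\ge\tfrac34\log P-O(1),\qquad \max_{\Gc}R_\A\le\tfrac{20}{27}\log P+O(1).
\end{equation}
The same holds if $H$ is extended by two independent Gaussian rows with entries of variance $1/P$. In that case, $m=N$ and $\kappa\le2\log P+O(1)$.
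\end{theorem}

Thus the gap must grow linearly with $\kappa$ in the worst case, even for square invertible states. The first example has full rank and exceeds the wiretap SDoF $2/3$ of~\cite{YKPS}. Hence the entropy condition in Corollary~\ref{cor:delayed} cannot be replaced by full rank.

\section{General Fading: Proof of Theorem~\ref{thm:main}}\label{sec:general}

\subsection{Converse}
Since $\Gc$ is closed, we may fix a factorization $S=\tilde SB$ and let $\kappa$ denote its value \eqref{eq:kappa}. Let $\tilde H$ and $\tilde G$ be the two blocks of $\tilde S$.

\subsubsection{Single-letter bounds}
Take a code for which both leakage rates, $\frac1nH(W_\A\cond y^n,\Sc)$ and $\frac1nH(W_\B\cond z^n,\Sc)$ are at most $\epsilon$. By Fano's inequality, $\epsilon$ can be arbitrarily small. Put $o_t=(y_t,z_t)$ and
\[
U_{\A,t}=(W_\B,o^{t-1},\Theta^{t-1},S^{t-1}),\qquad U_{\B,t}=(W_\A,o^{t-1},\Theta^{t-1},S^{t-1}),\qquad U_{0,t}=(U_{\A,t},U_{\B,t}).
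\]
For $i\in\{0,\A,\B\}$, let $c_i=\frac1n\sum_tI(x_t;o_t\cond U_{i,t},\Theta_t,S_t)$, and let
\[
a=\frac1n\sum_tI(x_t;y_t\cond U_{\B,t},\Theta_t,S_t),\qquad b=\frac1n\sum_tI(x_t;z_t\cond U_{\A,t},\Theta_t,S_t).
\]
Given $(\Theta^t,S^t)$, the later states are independent of $(W_\A,W_\B,x^t,o^t)$. Write each mutual information as an output entropy minus a noise entropy. The chain rule and the fact that conditioning reduces entropy then give
\[
I(x^n;o^n\cond W_\B,\Sc)=nc_\A,\qquad I(x^n;o^n\cond W_\A,W_\B,\Sc)=nc_0,\qquad I(x^n;z^n\cond W_\B,\Sc)\ge nb,
\]
and their mirrors. Let $Q_x(\theta)=\frac1n\sum_t\E[x_tx_t^\Hh\cond\Theta_t=\theta]$. Gaussian vectors maximize entropy and $\log\det$ is concave, so $I(x^n;y^n\cond\Sc)\le nC_H(Q_x)$. Both $I(W_\A;o^n\cond W_\B,\Sc)$ and $I(W_\A;y^n\cond\Sc)$ are at least $n(R_\A-\epsilon)$. Hence
\begin{equation}\label{eq:c1}
R_\A\le\min\{c_\A-c_0,\ C_H(Q_x)-a\}+\epsilon .
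\end{equation}
Moreover, $I(W_\A;z^n\cond W_\B,\Sc)\le I(W_\A;z^n\cond\Sc)+H(W_\B\cond z^n,\Sc)\le2n\epsilon$. Therefore,
\begin{equation}\label{eq:c2}
nb\le I(x^n;z^n\cond W_\A,W_\B,\Sc)+2n\epsilon\le n(c_0+2\epsilon).
\end{equation}
The mirrors of \eqref{eq:c1} and \eqref{eq:c2} hold as well.

\subsubsection{Passing to Gaussian inputs}
Consider triples $0\preceq Q_0\preceq Q_\A,Q_\B$ of functions of $(\Theta,T)$ with finite mean trace. Let $\Kc\subset\mathbb R^7$ consist of the vectors that are coordinatewise at most
\[
g=\bigl(C_S(Q_\A),\,C_S(Q_\B),\,C_S(Q_0),\,-C_G(Q_\A),\,-C_H(Q_\B),\,-\E\tr Q_\A,\,-\E\tr Q_\B\bigr)
\]
for some triple. This set is convex by time sharing. We claim that its closure contains
\[
v=(c_\A-\kappa,\ c_\B-\kappa,\ c_0-\kappa,\ -b-\kappa,\ -a-\kappa,\ -P,\ -P).
\]
Otherwise, some $w\ge0$ satisfies $w\cdot v>\sup w\cdot g$. We may assume $w_6,w_7>0$, because a small increase of these weights preserves the strict inequality.

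Fix $t$ and condition on $\Theta_t=\theta$. Then $S_t$ is independent of $(x_t,U_{0,t})$. Apply Lemma~\ref{lem:ext} to $Bx_t$ with
\[
F_\A=\tilde G^\circ,\qquad F_\B=\tilde H^\circ,\qquad \Omega_\A=w_6(BB^\Hh)^{-1},\qquad \Omega_\B=w_7(BB^\Hh)^{-1},
\]
and note that $(Bx_t)^\Hh(BB^\Hh)^{-1}Bx_t\le\|x_t\|^2$. Map the maximizers $\hat Q_i$ to $Q_i=B^\dagger\hat Q_i(B^\dagger)^\Hh$, where $B^\dagger=B^\Hh(BB^\Hh)^{-1}$. Then $BQ_iB^\Hh=\hat Q_i$ and $\tr Q_i=\tr((BB^\Hh)^{-1}\hat Q_i)$.

Now use Lemma~\ref{lem:comp} to return to the true channels on both sides. In each of the first three terms, the total cost is at most $\E[k_+(\tilde S)+k_-(\tilde S)\cond\theta]$. The same bound covers the next two terms, since $k_+(\tilde G),k_+(\tilde H)\le k_+(\tilde S)$. This cost has mean $\kappa$. Averaging over $\theta$ and $t$ gives
\[
w\cdot v\le\E\sup w\cdot g_\Theta ,
\]
where $g_\theta$ is $g$ conditioned on $\Theta=\theta$ and the supremum is over fixed triples. Enumerate a dense set of triples, starting with zero, and select for each $\theta$ the best of the first $k$. By monotone convergence, $\E\sup w\cdot g_\Theta\le\sup w\cdot g$. This contradiction proves the claim.

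\subsubsection{Construction of a policy}
For $\eta>0$, choose a triple with $g\ge v-\eta$ in every coordinate. Multiply $Q_0$ by a constant in $[0,1]$ so that $c_0-\kappa-\eta\le C_S(Q_0)\le c_0$. Put $Q=Q_x+Q_\A+Q_\B$, and divide all four matrices by $3+2\eta/P$. This gives a policy, and the division lowers each log-determinant by at most $N\log(3+2\eta/P)$. By \eqref{eq:c1} and \eqref{eq:c2}, Lemma~\ref{lem:repair} applies with
\[
\delta_1=\kappa+N\log3+o(1),\qquad\delta_2=2\kappa+N\log3+o(1)
\]
as $\epsilon,\eta\to0$. Since $3\log3<5$, the converse follows.

\subsection{Achievability}
Let $(R_\A,R_\B)$ satisfy \eqref{eq:G}. Move $Q_\A$ along the segment towards $Q_0$ until
\begin{equation}\label{eq:shrink}
C_S(Q_\A)-C_S(Q_0)=(R_\A-3.5N)^+,
\end{equation}
and do the same for $\B$. Condition \eqref{eq:GK}, the bound $R_\A\le C_H(Q)-C_H(Q_\B)$ and its mirror remain true. We analyze the message $W_\A$. The analysis of $W_\B$ is its mirror.

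\subsubsection{One slot}
Let $Q'=Q_\A+Q_\B-Q_0$. From independent standard Gaussian vectors $u_{\rm c},u_\A,u_\B,u_0$, form
\[
x_{\rm c}=(Q-Q')^{1/2}u_{\rm c},\quad x_\A=(Q_\A-Q_0)^{1/2}u_\A,\quad x_\B=(Q_\B-Q_0)^{1/2}u_\B,\quad x_0=Q_0^{1/2}u_0,
\]
and send their sum. Put $y'=y-Hx_{\rm c}$, $z'=z-Gx_{\rm c}$ and $\Lambda=I+SQ_0S^\Hh$. After the slot, the transmitter computes
\[
\xi=\langle\Lambda^{-1/2}\omega\rangle,\qquad k_\A=\langle H(x_\B+x_0)\rangle,\qquad k_\B=\langle G(x_\A+x_0)\rangle,
\]
where $\omega$ is given by \eqref{eq:omega}. Call the quantization errors $q,q_\A,q_\B$. In the secrecy analysis, receiver $\B$ will be given $E=(u_\B,z',\xi,k_\B)$.

\begin{lemma}\label{lem:slot}
Let $\gamma=\log(\pi\mathrm e/3)<1.51$. Conditioned on $(\Theta,T,S)$,
\begin{align}
I(u_\A;y',\xi)&\ge C_S(Q_\A)-C_S(Q_0)-N,\label{eq:s1}\\
H(\xi\cond y')&\le C_S(Q_\A)-C_S(Q_0)+C_H(Q_\B)-C_H(Q')+1.84N,\label{eq:s2}\\
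H(k_\A\cond y',u_\A)&\le\gamma n_\A,\label{eq:s3}\\
H(k_\A\cond u_\A,E)-I(u_\A;E)&\ge-\gamma(N+n_\B).\label{eq:s4}
\end{align}
\end{lemma}
\begin{IEEEproof}
From $(y',\xi)$, one can form
\[
\hat o=\Lambda^{1/2}\xi+\begin{bmatrix}y'\\0\end{bmatrix}=Sx_\A+\Bigl(\tfrac12Sx_0+\begin{bmatrix}e_\A\\0\end{bmatrix}+\Lambda^{1/2}q\Bigr).
\]
The term in parentheses is independent of $x_\A$ and has covariance at most $2\Lambda$. Gaussian noise is the worst additive noise for a Gaussian input, which gives \eqref{eq:s1}.

The covariance of $\hat o$ is at most $2(I+SQ_\A S^\Hh)$. If the subscript $1$ denotes the upper block, then $y'-\hat o_1=H(x_\B+x_0/2)-(\Lambda^{1/2}q)_1$ has covariance at most $\frac54(I+HQ_\B H^\Hh)$. By \eqref{eq:dither} and a change of variables,
\[
H(\xi\cond y')\le h(\hat o)+h(y'-\hat o_1)-C_S(Q_0)-h(y')-N\log6 .
\]
Bound the first two entropies by their Gaussian values, and use $h(y')=C_H(Q')+n_\A\log(\pi\mathrm e)$. This gives \eqref{eq:s2}, since $\gamma+\log\frac54<1.84$. Next, $k_\A-(y'-Hx_\A)=q_\A-e_\A$ has covariance $2I$, which gives \eqref{eq:s3}.

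Since $H(k_\A\cond u_\A,E)=I(x_0;k_\A\cond u_\A,E)$, the left side of \eqref{eq:s4} equals
\begin{equation}\label{eq:keydiff}
I(x_0;k_\A,E\cond u_\A,u_\B)-I(u_\A,x_0;E\cond u_\B).
\end{equation}
Given $(u_\A,u_\B)$, the pair $(k_\A,z')$ is equivalent to $Sx_0$ plus independent noise of covariance $I$. The first term is thus at least $C_S(Q_0)$.

In the second term, the output $z''=z'-Gx_\B$ contributes $C_G(Q_\A)$. By \eqref{eq:omega}, both
\[
k_\B-z''=q_\B-e_\B\qquad\text{and}\qquad
\xi-\Lambda^{-1/2}\begin{bmatrix}-Hx_\B\\z''\end{bmatrix}=q-\Lambda^{-1/2}\Bigl(\tfrac12Sx_0+\begin{bmatrix}0\\e_\B\end{bmatrix}\Bigr)
\]
have covariance at most $2I$. So $k_\B$ and $\xi$ contribute at most $\gamma n_\B$ and $\gamma N$ more. Therefore \eqref{eq:keydiff} is at least $C_S(Q_0)-C_G(Q_\A)-\gamma(N+n_\B)$, and \eqref{eq:GK} gives \eqref{eq:s4}.
\end{IEEEproof}

\subsubsection{Encoding}
If $R_\A>8N$, let $R_\A'=R_\A-8N$ and $\rho_\A=R_\A-4.6N$. Otherwise, let $R_\A'=\rho_\A=0$. In that case, there is nothing for receiver $\A$ to decode and no message of $\A$ to protect.

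We use blocks $j=0,\dots,J+1$ of length $\ell$, followed by one silent block. The message consists of parts $W_{\A,1},\dots,W_{\A,J}$ of $\ell R'_\A$ bits each. Every block has its own independent time-sharing variables, dithers, i.i.d.\ Gaussian codebooks for $u_{\rm c},u_\A,u_\B$, and uniformly random maps $\varphi_\A,\varphi_\B$. All of these are public. Block $j$ proceeds as follows, with the mirror steps for $\B$.
\begin{itemize}
\item \emph{Encryption.} The codeword $u_\A^\ell$ is indexed by a string $M_{\A,j}$ of $\ell\rho_\A$ bits. For $1\le j\le J$, this string is $W_{\A,j}\oplus K_{\A,j-1}$ followed by fresh uniform bits. For $j=0$ and $j=J+1$, all its bits are fresh.
\item \emph{Transmission.} The sequence $u_0^\ell$ is fresh and private. The codeword $u_{\rm c}^\ell$ is indexed by $L_{j-1}$, where $L_{-1}$ is fixed.
\item \emph{Renewal of the key.} After the block, the transmitter computes $(F_{\A,j},K_{\A,j})=\varphi_\A(M_{\A,j},k_\A^\ell)$, with $1.6n_\A\ell$ and $\ell R'_\A$ bits. It then sets $L_j=(\xi^\ell,F_{\A,j},F_{\B,j})$.
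\end{itemize}
Quantized values are identified with their lattice points, so all index sets are countable. The indices used in a block are independent of its codebooks. On average over the codebooks, the slots of a block therefore follow the one-slot law, with independent signals from slot to slot. In particular, the ergodic theorem applies to the information densities below.

\subsubsection{Decoding}
Let $0\le j\le J$, and suppose that receiver $\A$ knows $L_{j-1}$, and hence $y'$ in block $j$. Let $\epsilon>0$ be small.

First, it lists all $\xi^\ell$ whose conditional probability given $y'$ in block $j$ is at least $2^{-\ell(H(\xi|y')+\epsilon)}$, each with all values of $(F_\A,F_\B)$. With high probability, the list contains $L_j$. It keeps the entries whose codeword has information density at least $\ell(I(u_{\rm c};y)-\epsilon)$ with the output of block $j+1$. The true entry survives with high probability. The codeword of a false entry is independent of that output and of the list, so it survives with probability at most $2^{-\ell(I(u_{\rm c};y)-\epsilon)}$. By \eqref{eq:shrink} and \eqref{eq:s2},
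\[
H(\xi\cond y')+1.6N\le R_\A+C_H(Q_\B)-C_H(Q')-0.06N<C_H(Q)-C_H(Q')=I(u_{\rm c};y).
\]
Thus $L_j$ is recovered.

Second, the receiver decodes $M_{\A,j}$ from $(y',\xi)$, since $\rho_\A<I(u_\A;y',\xi)$ by \eqref{eq:shrink} and \eqref{eq:s1}. Third, \eqref{eq:s3} leaves at most $2^{\ell(\gamma n_\A+\epsilon)}$ likely values of $k_\A^\ell$, and $F_{\A,j}$ singles out the true one. The receiver now has $K_{\A,j}$. Repeating these steps, it obtains all the keys and all of $W_\A$.

\subsubsection{Secrecy}
Let $\Pc$ collect the states, side information, time-sharing variables and dithers of all blocks. Let $V_j$ consist of the codebooks and random maps of block $j$, together with $M_{\B,j}$, $F_{\A,j}$ and the sequence $E^\ell$ of that block. Then $(\Pc,V_j)$ determines $K_{\B,j}$ and $L_j$. Hence $(\Pc,V_0,\dots,V_{J+1})$ determines the outputs of receiver $\B$ outside the silent block.

Consider one block in which $M_\A$ is uniform and independent of $\Pc$, and $M_\B$ is fixed. Condition on $\Pc$, and let $\mathcal U$ be the codebook of $u_\A$. Then
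\[
p(M_\A,k_\A^\ell\cond E^\ell,\mathcal U)=\frac{2^{-\ell\rho_\A}\prod_tp(k_{\A,t},E_t\cond u_{\A,t})}{p(E^\ell\cond\mathcal U)} .
\]
The denominator is below $2^{-\ell\epsilon}\prod_tp(E_t)$ with probability at most $2^{-\ell\epsilon}$. By the ergodic theorem and \eqref{eq:s4}, with high probability,
\[
-\tfrac1\ell\log p(M_\A,k_\A^\ell\cond E^\ell,\mathcal U)\ge\rho_\A-\gamma(N+n_\B)-2\epsilon>R'_\A+1.6n_\A+\epsilon .
\]
The common codebook, the unused codewords of $\B$ and $\varphi_\B$ are independent of these variables. By leftover hashing, there is a $\delta_\ell\to0$ such that $K_\A$ is within total variation $\delta_\ell$ of being uniform and independent of $(\Pc,V)$. The distance conditioned on $\Pc$ does not depend on the value of $M_\B$, by the symmetry of the codebook.

We claim that, for $0\le j\le J$, the triple
\begin{equation}\label{eq:triple}
W_\A,\qquad K_{\A,j},\qquad(W_\B,\Pc,V_0,\dots,V_j)
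\end{equation}
is within $(j+1)\delta_\ell$ of a triple with independent entries, of which the first two are uniform. For $j=0$, this is the one-block statement. For the induction step, replace the triple at time $j-1$ by its ideal version, at a cost of $j\delta_\ell$. The one-time pad then makes $M_{\A,j}$ uniform and independent of $(W_\A,W_\B,\Pc,V_0,\dots,V_{j-1},M_{\B,j})$. Since $E$ does not involve $x_{\rm c}$, the pair $(K_{\A,j},V_j)$ is generated from $(M_{\A,j},M_{\B,j},\Pc)$ and fresh randomness alone. The one-block statement completes the step.

Block $J+1$ uses a fresh $M_\A$ and adds no dependence on $W_\A$. So the joint law of $W_\A$ and everything given to receiver $\B$ is within $2(J+1)\delta_\ell$ of the product of its marginals. Since $W_\A$ has $O(n)$ bits, its leakage is $o(n)$.

Because of the silent block, the energy exceeds $nP$ with vanishing probability. We let the transmitter stop before that happens, which changes all laws by $o(1)$. By averaging, we can fix the codebooks, maps, dithers and time-sharing variables so that both error probabilities and both distances vanish. Letting $\ell\to\infty$ and then $J\to\infty$ gives $(R'_\A,R'_\B)\in\Cc$.

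\section{Current Channel Estimates: Proof of Theorem~\ref{thm:mixed}}\label{sec:mixed}

Here $O(1)$ depends only on $m,n_\A,n_\B,K$. The subscripts $1$ and $2$ denote the first $r$ columns of a matrix and the remaining ones. Every minor of $S$ or $\hat S$ is a polynomial in $(\hat S,\Delta)$ with a coefficient equal to $1$. By Lemma~\ref{lem:poly} and the moment bound,
\begin{equation}\label{eq:minor}
\E\bigl|\log|\mu|\bigr|=O(1)\quad\text{for every minor $\mu$ of $S$ or $\hat S$.}
\end{equation}

\subsection{Converse}

\subsubsection{Revealing the row space}
If $m>N$, give the transmitter $M=S_1^{-1}S_2$ as extra current CSIT, and put $B=[\,I\ \ M\,]$. This can only enlarge $\Cc$. If $m\le N$, let $M$ be void and $B=I$. In both cases $S=S_1B$, and $\kappa=O(1)$ by \eqref{eq:minor}. By Theorem~\ref{thm:main}, it suffices to bound $\Gc$ for $\Theta=(\hat S,M)$.

We need the estimate
\begin{equation}\label{eq:diffuse}
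h(\Delta_1\cond\hat S,M)\ge-O(1).
\end{equation}
In any chain-rule expansion of $h(\hat S,\Delta)$, all terms are bounded above and their sum is bounded below. So each term is $O(1)$, which settles $m\le N$. For $m>N$, put
\[
M'=\Delta_2-\Delta_1M=\Sigma^{-1}(\hat S_1M-\hat S_2).
\]
Given $\hat S$, this matrix is equivalent to $M$. Given $(\hat S,\Delta_1)$, it is affine in $\Delta_2$, with linear part $\Sigma^{-1}\hat S_1S_1^{-1}\Sigma$ on each column. Hence
\[
h(M'\cond\hat S,\Delta_1)=h(\Delta_2\cond\hat S,\Delta_1)+(m-N)\,\E\log\bigl|\det\hat S_1/\det S_1\bigr|^2\ge-O(1).
\]
Also $\E\log(1+\|M'\|)=O(1)$ by \eqref{eq:minor}. Comparison with a density of polynomial decay then gives $h(M')\le O(1)$. Thus $I(\Delta_1;M\cond\hat S)=O(1)$, which proves \eqref{eq:diffuse}.

\subsubsection{Two determinant inequalities}
Let $X\succeq0$ be a function of $(\Theta,T)$ with $\E\tr X\le P$, and put $\hat X=BXB^\Hh$. Let $S'$ consist of $r$ rows of $S$, including as many rows of $G$ as possible. By \eqref{eq:minor} and Lemma~\ref{lem:comp}, both $C_S(X)$ and $C_{S'}(X)$ equal $C_I(\hat X)+O(1)$. By Fischer's and Jensen's inequalities, each added row increases a log-determinant by at most $\log P+O(1)$ on average. Therefore,
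\begin{equation}\label{eq:det1}
C_S(X)\le C_G(X)+(r-n_\B)^+\log P+O(1).
\end{equation}
For $n_\B<r$, we also claim that
\begin{equation}\label{eq:det2}
C_G(X)\ge\frac{n_\B}r\bigl(C_S(X)-(r-n_\B)\alpha_\B\log P\bigr)-O(1).
\end{equation}
Write $\hat X=V\diag(\lambda_1,\dots,\lambda_r)V^\Hh$ with $V$ unitary, and let $V_{\mathcal J}$ contain the columns indexed by $\mathcal J$. We have $(1+\|G_1\|^2)(I+G_1\hat XG_1^\Hh)\succeq G_1(I+\hat X)G_1^\Hh$. For each set $\mathcal J$ of size $n_\B$, the Cauchy--Binet formula thus gives
\begin{equation}\label{eq:CB}
C_G(X)\ge\E\log|\det G_1V_{\mathcal J}|^2+\E\sum_{j\in\mathcal J}\log(1+\lambda_j)-O(1).
\end{equation}
Let $\hat G$ be the lower block of $\hat S$, and let $\mathcal J_0$ maximize $|\det\hat G_1V_{\mathcal J}|$. By Cauchy--Binet and \eqref{eq:minor}, $\E\log|\det\hat G_1V_{\mathcal J_0}|\ge-O(1)$. By Laplace expansion, some maximal minor of $\hat G_1V_{\mathcal J\cap\mathcal J_0}$ has modulus at least $|\det\hat G_1V_{\mathcal J_0}|/(2+2\|\hat G_1\|)^{n_\B}$.

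Regard $\det G_1V_{\mathcal J}$ as a polynomial in $\Delta_1V$. Up to sign, one of its coefficients is that minor times $P^{-\alpha_\B|\mathcal J\setminus\mathcal J_0|/2}$. Lemma~\ref{lem:poly} and \eqref{eq:diffuse} yield
\[
\E\log|\det G_1V_{\mathcal J}|^2\ge-\alpha_\B\,\E|\mathcal J\setminus\mathcal J_0|\log P-O(1).
\]
The average of $|\mathcal J\setminus\mathcal J_0|$ over all $\mathcal J$ is $n_\B(r-n_\B)/r$. Averaging \eqref{eq:CB} over $\mathcal J$ proves \eqref{eq:det2}.

\subsubsection{The outer polygon}
Take a pair and a policy that satisfy \eqref{eq:G}. Let $d_\A,d_\B,\nu,a,b$ be $R_\A,R_\B,C_S(Q_0),C_H(Q_\B),C_G(Q_\A)$ divided by $\log P$. We omit errors of order $1/\log P$. Define
\[
\nu_\A=n_\B\Bigl(\frac{d_\A}{r-n_\B}-\alpha_\B\Bigr),
\]
and let $\nu_\B$ be its mirror. Then \eqref{eq:D2} and \eqref{eq:D3} are equivalent to
\begin{align}
\nu_\A&\le n_\B-d_\B,\label{eq:D2b}\\
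d_\B+\nu_\A&\le\frac r{n_\A}(n_\A-d_\A)+(r-n_\A)\alpha_\A.\label{eq:D3b}
\end{align}
By \eqref{eq:GA}, \eqref{eq:GK} and \eqref{eq:det1}, $d_\A\le(r-n_\B)^+$. This proves \eqref{eq:D1} and settles the case $m\le\max\{n_\A,n_\B\}$.

Otherwise, \eqref{eq:GA} and \eqref{eq:det2} give $rb\ge n_\B(d_\A+\nu-(r-n_\B)\alpha_\B)$. Since $\nu\ge b$, it follows that $\nu\ge b\ge\nu_\A$. Now \eqref{eq:GB} gives $d_\B\le n_\B-b$, and hence \eqref{eq:D2b}. The mirror inequalities are $ra\ge n_\A(d_\B+\nu-(r-n_\A)\alpha_\A)$ and $d_\A\le n_\A-a$. Together with $\nu\ge\nu_\A$, they give \eqref{eq:D3b}.

\subsection{Achievability}
Use only the first $r$ transmit antennas, so that $C_S(X)=C_I(X)+O(1)$. By Lemma~\ref{lem:repair} and Theorem~\ref{thm:main}, it suffices to satisfy \eqref{eq:G} up to $O(1)$.

\subsubsection{Case $m\le\max\{n_\A,n_\B\}$}
Up to mirroring, the only nontrivial range is $n_\B<m\le n_\A$. The policy $Q=Q_\A=(P/m)I$, $Q_0=Q_\B=(P^{n_\B/m}/m)I$ gives the point $(m-n_\B,0)$.

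\subsubsection{Case $m>\max\{n_\A,n_\B\}$}
Let $(d_\A,d_\B)\in\Dc(\alpha_\A,\alpha_\B)$, and put
\[
\nu=\max\{0,\nu_\A,\nu_\B\},\qquad \beta_\A=\frac{\min\{\nu,\,n_\B-d_\B\}}{n_\B},\qquad \tau_\A=\min\{1,\beta_\A+\alpha_\B\},
\]
with mirrors $\beta_\B,\tau_\B$. We may assume $\beta_\B\le\beta_\A$. Let $\tau_0=\min\{\tau_\B,\beta_\A\}$, and let $\Pi_G$ and $\Pi_H$ be the orthogonal projections onto the null spaces of the estimates of $G_1$ and $H_1$. Take $Q=(P/r)I$ and
\begin{align*}
2rQ_\A&=P^{\beta_\A}(I-\Pi_G)+P^{\tau_\A}\Pi_G,\\
2rQ_\B&=P^{\beta_\B}(I-\Pi_H)+P^{\tau_\B}\Pi_H,\\
2rQ_0&=P^{\beta_\B}(I-\Pi_H)+P^{\tau_0}\Pi_H .
\end{align*}
This is a policy. Since $\tau_\A-\alpha_\B\le\beta_\A$, we have $C_G(Q_\A)\le n_\B\beta_\A\log P+O(1)$. Also $C_G(Q)=n_\B\log P+O(1)$. Up to $O(1)$, therefore, $C_G(Q_\A)\le\nu\log P$ and $C_G(Q)-C_G(Q_\A)\ge d_\B\log P$, and the mirrors hold.

The pre-log of $C_S(Q_\A)$ is $n_\B\beta_\A+(r-n_\B)\tau_\A$. We check that it is at least $d_\A+\nu$. If $n_\B\beta_\A=\nu$, this follows from \eqref{eq:D1} and $\nu\ge\nu_\A$. Otherwise $n_\B\beta_\A=n_\B-d_\B<\nu$, so $\nu=\nu_\B$ by \eqref{eq:D2b}. If then $\tau_\A<1$, the claim is the mirror of \eqref{eq:D3b}. If $\tau_\A=1$, the pre-log is $r-d_\B\ge n_\A\ge d_\A+\nu_\B$, by the mirrors of \eqref{eq:D1} and \eqref{eq:D2b}. In the same way, the pre-log of $C_S(Q_\B)$ is at least $d_\B+\nu$.

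The pre-log of $C_S(Q_0)$ is $n_\A\beta_\B+(r-n_\A)\tau_0$. We check that it is at least $\nu$. This is clear if $\tau_0=\tau_\B$ or $n_\A\beta_\B=\nu$. In the remaining case, $\tau_0=\beta_\A$ and $n_\A\beta_\B=n_\A-d_\A<\nu$. Then \eqref{eq:D2b} and its mirror force $\nu=\nu_\A=n_\B\beta_\A$. By \eqref{eq:D1}, the pre-log is at least $(N-r)+(r-n_\A)\beta_\A\ge n_\B\beta_\A$.

Finally, scale $Q_0$ down until $C_S(Q_0)=\nu\log P+O(1)$. All of \eqref{eq:G} then holds up to $O(1)$, and Theorem~\ref{thm:mixed} is proved.

For Corollary~\ref{cor:delayed}, take $\alpha_\A=\alpha_\B=0$, an independent Gaussian matrix $\hat S$, and $\Delta=S-\hat S$. The outer bound remains valid without $\hat S$. The policies above are then multiples of the identity and do not use $\hat S$.

\begin{remark}
Corollary~\ref{cor:delayed} also holds for i.i.d.\ rows without a density, as allowed in~\cite{YKPS}, provided that the $r\times r$ minors of $S_1$ are log-integrable. The rows remain exchangeable given $M$. Han's inequality for log-determinants thus gives $C_G(X)/n_\B\ge C_{S'}(X)/r$, which replaces the proof of \eqref{eq:det2}. The other steps are unchanged.
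\end{remark}

\section{Lattice Artificial Noise: Proof of Theorem~\ref{thm:lattice}}\label{sec:lattice}

\subsection{Upper bound on the Gaussian region}
Let $\lambda(X)=\E\log(1+\|X\|)$. Any four values of $H$ are linearly independent. By compactness, there is an $\epsilon>0$ such that, for every unit vector $v$, at least seven of the ten values satisfy $|Hv|\ge\epsilon$. Applying this to a top eigenvector of $X$, we obtain
\[
C_H(X)\ge\tfrac7{10}\lambda(X)-O(1),\qquad C_G(X)\ge\lambda(X)-O(1),\qquad C_S(X)\le2\lambda(X)+O(1).
\]
Hence \eqref{eq:G} implies, up to $O(1)$,
\[
R_\A\le2C_G(Q_\A)-C_S(Q_0)\le C_S(Q_0)\le C_S(Q_\B)\le\tfrac{20}7C_H(Q_\B)\le\tfrac{20}7(\log P-R_\A).
\]
This is the second inequality in \eqref{eq:counter}.

\subsection{Achievability}
Let $L=\lceil P^{1/8}\rceil$ and $s=\sqrt P/(4L)$. Let the real and imaginary parts of $u\in\CC^4$ be i.i.d.\ uniform on $\{0,\dots,L-1\}$. Let $v$ be independent and uniform on the square $[0,s)+\mathrm i[0,s)$. Send $x=su+(v,0,0,0)^{\mathsf T}$, so that $\|x\|^2\le P$. By~\cite{CK}, the secrecy rate $I(v;y\cond S)-I(v;z\cond S)$ is achievable.

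Since $H$ has integer entries, $y\equiv v+e_\A$ modulo $s(\mathbb Z+\mathrm i\mathbb Z)$. Hence
\[
I(v;y\cond S)\ge\log s^2-\log(\pi\mathrm e)=\tfrac34\log P-O(1).
\]
For the other receiver, $h(z\cond S)\le\log P+O(1)$. Let $u'$ be an independent copy of $u$. The bound $h\ge-\log\int p^2$ and Jensen's inequality give
\[
h(z\cond v,S)\ge-\log\E\frac{\exp(-s^2|G(u-u')|^2/2)}{2\pi}=-\log\E\frac1{2\pi(1+s^2\|u-u'\|^2/2)} .
\]
Summing over the differences $u-u'$ in $\mathbb Z^8$, the last expectation is $O(L^{-8}+s^{-2}L^{-2})=O(1/P)$. So $I(v;z\cond S)=O(1)$, which proves the first inequality in \eqref{eq:counter}.

The two extra rows change $C_H$ and $C_S$ by $O(1)$ for every policy, and receiver $\A$ can ignore them. The extended state is square with $\E\log|\det S|^2=-2\log P+O(1)$. Taking $B=I$ gives $\kappa\le2\E k_+(S)-\E\log|\det S|^2\le2\log P+O(1)$.

\section{Conclusions and Perspectives}\label{sec:concl}

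We determined the secrecy capacity region of the two-user MIMO-BCC with delayed CSIT to within a constant gap in two settings. The first covers every fading law of finite spread, with arbitrary side information on the current state. The second covers all antenna numbers and all qualities of the current estimates, under bounds on the variance and the entropy. One scheme, with four Gaussian layers and recycled keys, serves in both.

Three questions remain open. First, some laws fall outside both settings, and Theorem~\ref{thm:lattice} shows that the Gaussian region can be too small for them. We do not know the correct region there. Second, our scheme needs delayed CSI from both receivers, so it does not give a constant gap for the models without feedback in~\cite{LA,MTU}. Third, we do not know an analogue of \eqref{eq:omega} for more than two receivers.

\appendices
\section{Proof of Lemma~\ref{lem:ext}}

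We use natural logarithms, which only rescales $\Omega_\A$ and $\Omega_\B$.

\emph{Optimality conditions.} The Gaussian objective tends to $-\infty$ at infinity, so it has a maximizer $(Q_0,Q_\A,Q_\B)$. Put $K_i=I+Q_i$. The gradients at this point are $\nabla_0=w_3K_0^{-1}$,
\[
\nabla_\A=w_1K_\A^{-1}-w_4\,\E\bigl[F_\A^\Hh(I+F_\A Q_\A F_\A^\Hh)^{-1}F_\A\bigr]-\Omega_\A,
\]
and the analogous $\nabla_\B$. The matrices $Q_0$, $Q_\A-Q_0$ and $Q_\B-Q_0$ range independently over the positive semidefinite cone. With $\nabla=\nabla_0+\nabla_\A+\nabla_\B$, we therefore have
\begin{equation}\label{eq:KKT}
\nabla\preceq0,\quad\nabla K_0=\nabla,\qquad\text{and}\qquad\nabla_i\preceq0,\quad\nabla_iK_i=\nabla_iK_0\quad(i=\A,\B).
\end{equation}

\emph{Fisher information.} For a vector $v$ that contains independent nondegenerate Gaussian noise, let $\rho=-\partial\ln p(v\cond U)/\partial\bar v$ and $J(v\cond U)=\E\rho\rho^\Hh$. We use the following standard facts; see~\cite{LV,Zamir}.
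\begin{enumerate}
\item $J(v\cond U)$ increases when $U$ is refined and decreases when independent noise is added. In particular, $J(x+e\cond U)\preceq I$.
\item $J(v\cond U)\succeq(\E vv^\Hh)^{-1}$.
\item If $g$ is an independent Gaussian vector of covariance $R$, then $\frac{d}{ds}h(v+\sqrt s\,g\cond U)=\tr(RJ(v+\sqrt s\,g\cond U))$.
\item If $A_1B_1+A_2B_2=I$, then $J(A_1v+A_2e\cond U)\preceq B_1^\Hh J(v\cond U)B_1+B_2^\Hh B_2$.
\end{enumerate}
The last fact holds because, by integration by parts, the score of $A_1v+A_2e$ is a conditional expectation of $B_1^\Hh\rho+B_2^\Hh e$.

\emph{Interpolation.} For $i\in\{0,\A,\B\}$ and $s\in[0,1]$, let $x_i=\sqrt{1-s}\,x+\sqrt s\,g_i$, where $g_i$ is an independent Gaussian vector of covariance $Q_i$. Let $f(s)$ be the left side of the lemma, with $x_i$ in place of $x$ in the terms that contain $U_i$ or $\Omega_i$. Then $f(0)$ and $f(1)$ are the two sides of the lemma. Moreover, $f$ is continuous at $1$, because
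\[
C_F(sQ_i)\le I(x_i;Fx_i+e\cond U_i,F)\le C_F(\E x_ix_i^\Hh).
\]
It remains to show that $f'\ge0$ on $[0,1)$.

Put $J_i=J(x_i+e\cond U_i)$ and $E_i=K_iJ_iK_i-K_i$. For $i=\A,\B$, the vector $x_i$ is distributed as $x_0$ plus independent noise, and $U_i$ is a function of $U_0$. So fact~1 gives
\begin{equation}\label{eq:Jorder}
J_\A\preceq J_0,\qquad J_\B\preceq J_0,\qquad J_0\preceq I.
\end{equation}
Fix $F$ with $\|F\|\le1$, and let $R=I+FQ_iF^\Hh$. The output $Fx_i+e$ is distributed as $\sqrt{1-s}(Fx+e)+\sqrt s\,g$, where $g$ has covariance $R$. By fact~3 and scaling,
\begin{equation}\label{eq:deriv}
(1-s)\frac d{ds}I(x_i;Fx_i+e\cond U_i)=\tr\bigl(RJ(Fx_i+e\cond U_i)-I\bigr)\le\tr(F^\Hh R^{-1}FE_i),
\end{equation}
with equality for $F=I$. The inequality is fact~4 for $v=x_i+e$, with
\[
A_1=F,\qquad A_2=(I-FF^\Hh)^{1/2},\qquad B_1=K_iF^\Hh R^{-1},\qquad B_2=A_2R^{-1}.
\]
The middle term of \eqref{eq:deriv} is bounded uniformly in $F$, so we may average over $F$.

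For the penalty terms, let $X_i=\E x_ix_i^\Hh$. Fact~2 gives $K_iJ_iK_i\succeq K_i(I+X_i)^{-1}K_i\succeq2K_i-I-X_i$. That is, $E_i\succeq Q_i-X_i$, and hence
\[
(1-s)\frac d{ds}\tr(\Omega_iX_i)=\tr(\Omega_i(Q_i-X_i))\le\tr(\Omega_iE_i).
\]
Summing these bounds and using the equalities in \eqref{eq:KKT}, we find
\begin{align*}
(1-s)f'(s)&\ge\sum_{i\in\{0,\A,\B\}}\tr(\nabla_iE_i)=\tr(\nabla E_0)+\sum_{i\in\{\A,\B\}}\tr(\nabla_i(E_i-E_0))\\
&=\tr(\nabla(J_0-I))+\sum_{i\in\{\A,\B\}}\tr\bigl(K_0\nabla_iK_0(J_i-J_0)\bigr).
\end{align*}
By \eqref{eq:KKT} and \eqref{eq:Jorder}, each term is the trace of a product of two negative semidefinite matrices, and so is non-negative. This proves the lemma.

\end{document}
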